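\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\vep}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\rt}{\operatorname{rt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{context}[theorem]{Context}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{discussion}[theorem]{Discussion}

\title[Dominated digraphs and well supported equilibria]{Short cycles in
dominated digraphs and small supports for well supported equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $s(n,\vep)$ be the least $s$ such that every $n\times n$ win--lose game has
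an $\vep$-well supported Nash equilibrium with supports of size at most $s$.
For $\vep<1/2$ it has order $\log n$. We prove that it is $O(\sqrt{\log n})$
for every $\vep>1/2$, and that it is $(\log n)^{\Theta(1-\vep)}$ for all
$\vep\in(0,1)$.
\end{abstract}

\maketitle

\section{Introduction}

For background on approximate equilibria of two player games see Kontogiannis,
Spirakis \cite{KS}. Daskalakis, Mehta and Papadimitriou \cite{DMP} studied the
following setting. Each of two players has $n$ pure strategies, and the payoffs
lie in $[0,1]$. A pair of mixed strategies is an \emph{$\vep$-well supported
Nash equilibrium} ($\vep$-WSNE) if every pure strategy used with positive
probability earns within $\vep$ of a best response. They reduced the existence
of an $\vep$-WSNE with $\vep<1$ and small supports to the case of
\emph{win--lose} games, where all payoffs are $0$ or $1$. Let $s(n,\vep)$ be the
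support size which such games require in the worst case. The problem is how
$s(n,\vep)$ grows with $n$.

Sampling from an exact equilibrium, as in Alth\"ofer \cite{Al} and Lipton,
Markakis, Mehta \cite{LMM}, gives $s(n,\vep)=O(\vep^{-2}\log n)$; see
\cite{KS}. For $\vep<1/2$ logarithmic supports are needed even for ordinary
approximate equilibria, by Feder, Nazerzadeh, Saberi \cite{FNS}.

For larger $\vep$ it was conjectured in \cite{DMP} that bounded supports
suffice. This would have followed if every digraph in which each small set of
vertices has a common in-neighbour contained a short cycle. Anbalagan, Norin,
Savani and Vetta \cite{ANSV} proved that
$s(n,\vep)=\Omega((\log n)^{1/3})$ for $\vep<2/3$. Then Anbalagan, Huang,
Lovett, Norin, Vetta and Wu \cite{AHLNVW} refuted the conjecture, together with
a related one of Myers, using a theorem of Haight on sumsets. They showed that
$s(n,\vep)$ is unbounded for every $\vep<1$. These results leave three ranges:
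\begin{enumerate}
\item[(A)] $0<\vep<1/2$, where the order is $\log n$;
\item[(B)] $1/2\le\vep<2/3$, where it lies between $(\log n)^{1/3}$ and
$\log n$;
\item[(C)] $2/3\le\vep<1$, where it is unbounded and at most $\log n$.
\end{enumerate}
We know of no earlier upper bound $o(\log n)$ for any $\vep<1$.

We show that the logarithmic range ends at $\vep=1/2$, and that beyond it the
growth is between two powers of $\log n$ whose exponents tend to zero linearly
in $1-\vep$. Fix $\vep$ and put
\[
\delta=1-\vep,\qquad j=\lfloor 1/\delta\rfloor .
\]
\begin{enumerate}
\item[$(*)_1$] If $\vep>1/2$, then $s(n,\vep)=O((\log n)^{1/j})$.
\item[$(*)_2$] Always $s(n,\vep)=\Omega((\log n)^{\delta/4})$. If
$j\in\{1,2,3,4,6\}$ or $j$ is large enough, then
$s(n,\vep)=\Omega((\log n)^{1/(2j-1)})$.
\item[$(*)_3$] If any $\vep<1$ is accepted, even one depending on the game, then
the support size needed is $\Theta(\log\log n/\log\log\log n)$.
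\end{enumerate}
The lower bound $(*)_2$ improves on the results above in range (C), and recovers
them in ranges (A) and (B). Statement $(*)_3$ gives the exact order by which the
conjecture of \cite{DMP} fails. The estimate $(\log n)^{\Theta(1-\vep)}$ and
$(*)_3$ hold for arbitrary payoffs in $[0,1]$ as well.

\medskip
\noindent\emph{Note:} we do not find the exact exponent. For $\vep$ near $1$ the
two bounds on it differ by a factor just under $2$. Also, $(*)_1$ does not cover
the single value $\vep=1/2$.
\medskip

The upper bound is obtained as follows. A win--lose game is a bipartite digraph.
If it has no small equilibrium, then in a suitable subgame every $k$-tuple of
vertices on one side has a fixed fraction of its entries dominated by a single
vertex. We choose a probability measure which is reproduced by the operation
``draw $k$ independent vertices and pass to the dominating vertex''. For this
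measure, passing from a small set to its out-neighbourhood divides the logarithm
of its measure by a quantity of order $k$. So if $k^j$ is large compared to
$\log n$, two vertices reach each other in $j$ steps, and the resulting closed
walk carries an equilibrium.

In \S2 we pass from games to digraphs, and in \S3 we prove $(*)_1$. In \S4 we
construct dominated digraphs of large girth and prove $(*)_2$. Section 5
contains $(*)_3$, the case of arbitrary payoffs, and bounds on the least order
of a dominated digraph of given girth.

\begin{notation}
\begin{itemize}
\item $i,j,k,n,t$ are natural numbers, and $\ln$ is the natural logarithm.
\item Digraphs are finite. Opposite arcs are allowed and form a cycle of length
$2$. Walks and cycles are directed, and closed walks have positive length.
\item $N(v)=\{w:v\to w\}$ and $N(S)=\bigcup_{v\in S}N(v)$.
\item $N^0(v)=\{v\}$ and $N^{t+1}(v)=N(N^t(v))$.
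\item $v$ \emph{dominates} $S$ if $S\subseteq N(v)$.
\item $p,q,\mu,\nu$ are probability distributions, and $\mathbf e_v$ is the one
concentrated at $v$.
\item The constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $\vep$. Those
in the exponent $\Theta(1-\vep)$ are absolute.
\end{itemize}
\end{notation}

\section{Games as digraphs}

We list three ways of producing an equilibrium, and see what remains of a game
when the first two are unavailable.

\begin{context}
A \emph{game} is a bipartite digraph $G=(X,Y,\to)$ with nonempty sides $X$ and
$Y$, the pure strategies of the two players. At the profile $(x,y)$ the first
player receives $1$ if $x\to y$, and the second receives $1$ if $y\to x$. All
other payoffs are $0$. The \emph{size} of $G$ is $\max\{|X|,|Y|\}$. We let $p$
range over distributions on $X$ and $q$ over distributions on $Y$. Thus $x$
earns $q(N(x))$ against $q$, and $y$ earns $p(N(y))$ against $p$.
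\end{context}

\begin{definition}
\begin{enumerate}
\item $(p,q)$ is an \emph{$\vep$-WSNE} if
\begin{align*}
q(N(x))&\ge q(N(x'))-\vep &&\text{for all }x\in\supp p,\ x'\in X,\\
p(N(y))&\ge p(N(y'))-\vep &&\text{for all }y\in\supp q,\ y'\in Y.
\end{align*}
Its \emph{width} is $\max\{|\supp p|,|\supp q|\}$.
\item $s(n,\vep)$ is the least $s$ such that every game of size at most $n$ has
an $\vep$-WSNE of width at most $s$.
\item $s^*(n)$ is the least $s$ such that every game of size at most $n$ has, for
some $\vep<1$, an $\vep$-WSNE of width at most $s$.
\item $q$ is \emph{$\vep$-safe} if $q(N(x))\le\vep$ for all $x\in X$. Likewise
$p$ is \emph{$\vep$-safe} if $p(N(y))\le\vep$ for all $y\in Y$.
\end{enumerate}
\end{definition}

By Nash's theorem $s(n,\vep)$ and $s^*(n)$ are at most $n$. Requiring
$|X|=|Y|=n$ would not change them, since strategies can be duplicated.

\begin{fact}\label{three}
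\begin{enumerate}
\item If $p$ and $q$ are $\vep$-safe, then $(p,q)$ is an $\vep$-WSNE.
\item If $p$ is $\vep$-safe and $x\to y_0$ for every $x\in\supp p$, then
$(p,\mathbf e_{y_0})$ is an $\vep$-WSNE.
\item If $G$ has a closed walk of length at most $2j$ and $\vep\ge1-1/j$, then
$G$ has an $\vep$-WSNE of width at most $j$.
\end{enumerate}
\end{fact}

\begin{proof}
Against an $\vep$-safe distribution all payoffs lie in $[0,\vep]$, so every pure
strategy is within $\vep$ of a best response. This proves (1), and the condition
on the second player in (2). In (2) every $x\in\supp p$ earns $1$.

For (3), an observation from \cite{DMP}, let $p$ and $q$ be uniform on the sets
of vertices which the walk visits in $X$ and in $Y$. Each set has at most $j$
elements, and each of its members has an out-neighbour in the other set. So
every strategy used earns at least $1/j\ge1-\vep$.
\end{proof}

\begin{definition}\label{dom}
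Let $k\ge1$ and $\alpha,\beta\in(0,1]$. We call $G$
\emph{$(k,\alpha,\beta)$-dominated} if:
\begin{enumerate}
\item[(a)] for every $(y_1,\dots,y_k)\in Y^k$ there is $x\in X$ such that
$x\to y_i$ for at least $\alpha k$ indices $i$;
\item[(b)] for every $(x_1,\dots,x_k)\in X^k$ there is $y\in Y$ such that
$y\to x_i$ for at least $\beta k$ indices $i$.
\end{enumerate}
The tuples may have repetitions.
\end{definition}

\begin{claim}\label{reduce}
Suppose $1/2<\vep<1$, $k\ge1$, and $G$ has no $\vep$-WSNE of width at most $k+1$.
Then, possibly after exchanging the players, there is a nonempty
$X_0\subseteq X$ such that the game induced on $(X_0,Y)$ is
$(k,\,2-1/\vep,\,\vep)$-dominated.
\end{claim}

\begin{proof}
By \ref{three}(1), one of the players has no $\vep$-safe distribution with
support of size at most $k+1$. Let it be the second player. Fix any $y_0\in Y$
and put
\[
X_0=\{x\in X:x\to y_0\}.
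\]

Given $y_1,\dots,y_k\in Y$, consider
\[
q=(1-\vep)\,\mathbf e_{y_0}+\frac{\vep}{k}\sum_{i=1}^k\mathbf e_{y_i}.
\]
It is not $\vep$-safe, so $q(N(x))>\vep$ for some $x\in X$. Let $\rho$ be the
fraction of the indices $i\in\{1,\dots,k\}$ with $x\to y_i$. If $x\notin X_0$,
then $q(N(x))=\vep\rho\le\vep$, which is impossible. Hence $x\in X_0$, and
$1-\vep+\vep\rho>\vep$, that is, $\rho>2-1/\vep$. This proves clause (a) of
\ref{dom}, and also that $X_0\ne\emptyset$.

Given $x_1,\dots,x_k\in X_0$, the distribution
$\frac1k\sum_i\mathbf e_{x_i}$ is not $\vep$-safe, by \ref{three}(2). So some
$y\in Y$ satisfies $y\to x_i$ for more than $\vep k$ indices, which is clause
(b).
\end{proof}

\begin{remark}
In \cite{DMP} and \cite{AHLNVW} an undominated set of $k$ vertices is used to
produce a $(1-1/k)$-WSNE. Here $\vep$ must stay fixed while $k$ grows with $n$,
so we only get domination of a fraction of each tuple. For $\vep$ near $1/2$ the
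fraction $2-1/\vep$ is near zero.
\end{remark}

\section{Weakly dominated digraphs}

We now find short closed walks in $(k,\alpha,\beta)$-dominated games. Simply
iterating \ref{dom} loses a constant fraction of the tuple at each step. With
the measure chosen below these losses do not accumulate, and only the fraction
in the last step matters.

\begin{context}\label{ctx}
Until \ref{upper}, $G$ is a $(k,\alpha,\beta)$-dominated game of size at most
$n$, where $n\ge3$, and $\gamma=\min\{\alpha,\beta\}$. We fix functions
$f:Y^k\to X$ and $g:X^k\to Y$ which choose the witnesses in clauses (a) and (b)
of \ref{dom}.
\end{context}

\begin{claim}\label{stat}
There are distributions $\mu$ on $X$ and $\nu$ on $Y$ such that $\mu$ is the
image under $f$ of the product distribution $\nu^k$, and $\nu$ is the image
under $g$ of $\mu^k$.
\end{claim}

\begin{proof}
The map sending $(\mu,\nu)$ to this pair of images is a polynomial map from a
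product of two simplices into itself. By Brouwer's theorem it has a fixed point.
\end{proof}

\begin{definition}
Fix $\mu,\nu$ as in \ref{stat}. For $S\subseteq X$ let $m(S)=\mu(S)$ and
$a(S)=\alpha$. For $S\subseteq Y$ let $m(S)=\nu(S)$ and $a(S)=\beta$. If
$m(S)>0$, let $h(S)=-\ln m(S)$.
\end{definition}

\begin{claim}\label{grow}
Let $S$ be contained in one side, with $m(S)>0$. Then $m(N(S))>0$, and
\begin{enumerate}
\item $h(N(S))\le\dfrac{h(S)}{\gamma k}+\dfrac1\gamma$;
\item $m(N(S))\ge a(S)-\sqrt{\dfrac{h(S)}{2k}}$.
\end{enumerate}
\end{claim}

\begin{proof}
The two sides are treated alike, so let $S\subseteq X$. Put $\psi=\nu(N(S))$.
Draw $y_1,\dots,y_k$ independently from $\nu$, and let $Z$ count the indices $i$
with $y_i\in N(S)$. Then $Z$ is binomial with parameters $k$ and $\psi$. If
$f(y_1,\dots,y_k)\in S$, then $Z\ge\alpha k$ by the choice of $f$. So \ref{stat}
gives
\begin{equation}\label{tail}
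\mu(S)\le\Prob(Z\ge\alpha k).
\end{equation}
In particular $\psi>0$.

A union bound over the sets of $\lceil\alpha k\rceil$ indices shows that the
right side of \eqref{tail} is at most $2^k\psi^{\gamma k}$. Taking logarithms,
\[
\gamma k\,h(N(S))\le h(S)+k\ln2,
\]
which implies (1).

Part (2) is trivial if $\psi\ge\alpha$. Otherwise Hoeffding's inequality bounds
the right side of \eqref{tail} by $\exp(-2k(\alpha-\psi)^2)$. Hence
$2k(\alpha-\psi)^2\le h(S)$, as required.
\end{proof}

\begin{remark}
For Cayley digraphs in which every pair is fully dominated, a growth estimate of
the shape \ref{grow}(1) occurs in the study of sets with many differences and
few sums; see Ruzsa \cite{Ru}. There one uses the uniform measure. Claim
\ref{stat} supplies a replacement for it in an arbitrary digraph.
\end{remark}

\begin{mainlemma}\label{main}
In Context \ref{ctx}, let $j\ge2$ and put
\[
\theta=\begin{cases}(2\beta-1)/5&\text{if $j$ is even},\\
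(\alpha+\beta-1)/5&\text{if $j$ is odd}.\end{cases}
\]
Suppose that $\theta>0$ and
\[
k\ge\frac{2}{\gamma\theta^2}\,(\ln n)^{1/j}.
\]
Then $G$ has a closed walk of length $2j$.
\end{mainlemma}

\begin{proof}
We have $\theta\le1/5$ and $\ln n\ge1$. Hence $\gamma k\ge2\theta^{-2}\ge2$, and
$\ln(n/\theta)\le\theta^{-1}\ln n$. Since $j\ge2$, also
$(\gamma k)^j\ge\theta^{-3}\ln n$. Therefore
\begin{equation}\label{small}
\frac{\ln(n/\theta)}{(\gamma k)^j}\le\theta^2
\qquad\text{and}\qquad
\frac{2}{\gamma k}\le\theta^2 .
\end{equation}
Call a vertex $v$ \emph{heavy} if $m(\{v\})\ge\theta/n$. On each side the heavy
vertices have total measure at least $1-\theta$.

\medskip
\noindent\emph{Statement 1:} If $v$ is heavy and $t\ge0$, then $m(N^t(v))>0$ and
\[
h(N^t(v))\le\frac{\ln(n/\theta)}{(\gamma k)^t}+\frac2\gamma .
\]

For $t=0$ this follows from the definition of heavy. If it holds for $t$, then
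by \ref{grow} the set $N^{t+1}(v)$ has positive measure and
\[
h(N^{t+1}(v))\le\frac{\ln(n/\theta)}{(\gamma k)^{t+1}}
+\frac{2}{\gamma}\cdot\frac1{\gamma k}+\frac1\gamma .
\]
As $\gamma k\ge2$, the last two terms add up to at most $2/\gamma$.

\medskip
\noindent\emph{Statement 2:} Let $v$ be heavy. If $N^j(v)\subseteq X$, then
$\mu(N^j(v))\ge\beta-\theta$. If $N^j(v)\subseteq Y$, then
$\nu(N^j(v))\ge\alpha-\theta$.

\smallskip
Let $S=N^{j-1}(v)$. By Statement 1, by $\gamma\le1$ and by \eqref{small},
\[
\frac{h(S)}{k}\le\frac{\ln(n/\theta)}{(\gamma k)^j}+\frac{2}{\gamma k}
\le2\theta^2 .
\]
So $m(N^j(v))\ge a(S)-\theta$ by \ref{grow}(2). Since $S$ lies on the side
opposite to $N^j(v)$, this is the assertion.

\medskip
\noindent Case 1: $j$ is even. Draw $x,x'$ independently from $\mu$. By
Statement 2,
\[
\Prob\bigl(x'\in N^j(x)\bigr)\ge(1-\theta)(\beta-\theta)\ge\beta-2\theta,
\]
and the same holds with $x$ and $x'$ exchanged. Since
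$2(\beta-2\theta)=1+\theta$, the two events occur together with positive
probability. A walk of length $j$ from $x$ to $x'$ followed by one from $x'$ to
$x$ is the required closed walk.

\medskip
\noindent Case 2: $j$ is odd. Draw $x$ from $\mu$ and, independently, $y$ from
$\nu$. In the same way,
\[
\Prob\bigl(y\in N^j(x)\bigr)\ge\alpha-2\theta,\qquad
\Prob\bigl(x\in N^j(y)\bigr)\ge\beta-2\theta .
\]
These bounds add up to $1+\theta$, and we finish as in Case 1.
\end{proof}

\begin{conclusion}\label{upper}
Let $1/2<\vep<1$, $j=\lfloor1/(1-\vep)\rfloor$ and $n\ge3$. Then
\[
s(n,\vep)\le\max\bigl\{\,j,\ C(\ln n)^{1/j}+2\,\bigr\},
\]
where $C=50/(2\vep-1)^3$ if $\vep<2/3$, and $C=3600$ if $\vep\ge2/3$.
\end{conclusion}

\begin{proof}
Note that $j\ge2$ and $\vep\ge1-1/j$. Let $k=\lceil C(\ln n)^{1/j}\rceil$, and
suppose that a game $G$ of size at most $n$ has no $\vep$-WSNE of width at most
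$k+1$. Let $G_0$ be the induced subgame given by \ref{reduce}.

If $\vep<2/3$, then $j=2$. Take $\alpha=2-1/\vep$ and $\beta=\vep$. Then
$\gamma\ge2\vep-1$ and $\theta=(2\vep-1)/5$.

If $\vep\ge2/3$, then $G_0$ is in particular $(k,1/2,2/3)$-dominated. For these
values of $\alpha,\beta$ we have $\gamma=1/2$, and $\theta\ge1/30$ for either
parity of $j$.

In both cases $2/(\gamma\theta^2)\le C$. By \ref{main}, $G_0$ has a closed walk
of length $2j$. It is a closed walk of $G$, so by \ref{three}(3) the game $G$
has an $\vep$-WSNE of width at most $j$.
\end{proof}

\section{Fully dominated digraphs}

For the lower bound we need small digraphs without short cycles in which every
$k$ vertices are dominated. We combine two known devices. One is a tournament in
which all small sets are dominated, used in \cite{ANSV} to exclude cycles of
length $4$. The other is to take labelled trees of bounded depth as vertices, as
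in Lockhart \cite[Lemma 2.4]{Lo}, where it is credited to L\'echine and Seiller.
The passage from girth to equilibria through results on the
Caccetta--H\"aggkvist conjecture follows \cite{ANSV}.

\begin{fact}[Erd\H os \cite{Er}]\label{tour}
For every $K\ge1$ there is a tournament on $8^K$ vertices in which every set of
at most $K$ vertices is dominated.
\end{fact}

\begin{proof}
In a random tournament on $M=8^K$ vertices the expected number of undominated
$K$-sets is
\[
\binom MK(1-2^{-K})^{M-K}\le\exp\bigl(K^2\ln8-4^K+K2^{-K}\bigr).
\]
This is less than $1$, because $4^K\ge4K^2$ and $K2^{-K}\le1/2$.
\end{proof}

\begin{definition}
Let $k\ge2$ and $j\ge1$. Let $\mathcal T$ be the complete rooted $k$-ary tree
with levels $0,\dots,j-1$, and let $\tau\le2k^{j-1}$ be its number of nodes. Take
a tournament as in \ref{tour} for $K=k\tau$. Call its vertices \emph{labels},
and say that a label \emph{beats} its out-neighbours.

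The vertices of the digraph $D_{k,j}$ are all assignments of labels to the nodes
of $\mathcal T$. For a vertex $u$, let $\rt(u)$ be the label of the root, and let
$L_t(u)$ be the set of labels on level $t$. We put $u\to v$ if
\begin{enumerate}
\item[(a)] $L_t(v)\subseteq L_{t+1}(u)$ for $0\le t\le j-2$, and
\item[(b)] $\rt(u)$ beats every label occurring in $v$.
\end{enumerate}
The game $G_{k,j}$ has two copies of the vertex set of $D_{k,j}$ as its sides. A
copy of $u$ points to the copy of $v$ on the other side exactly when $u\to v$.
\end{definition}

\begin{claim}\label{girth}
\begin{enumerate}
\item $D_{k,j}$ has at most $2^{12k^{2j-1}}$ vertices.
\item Every set of at most $k$ vertices of $D_{k,j}$ is dominated.
\item $D_{k,j}$ has no closed walk of length at most $2j$, and neither has
$G_{k,j}$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) The number of vertices is $(8^{k\tau})^\tau=2^{3k\tau^2}$.

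(2) Let $v_1,\dots,v_k$ be given, possibly with repetitions. Label the subtree at
the $i$-th child of the root by $v_i$ with its last level removed; if $j=1$
there is nothing to do here. At most $k\tau$ labels occur in $v_1,\dots,v_k$, so
we can give the root a label which beats all of them. The resulting vertex points
to every $v_i$.

(3) Let $u_0\to u_1\to\dots\to u_t$ with $1\le t\le j$. By clause (a),
\[
\rt(u_t)\in L_0(u_t)\subseteq L_1(u_{t-1})\subseteq\dots\subseteq L_{t-1}(u_1).
\]
So $\rt(u_0)$ beats $\rt(u_t)$, by clause (b). A closed walk of length at most
$j$ would therefore give a label which beats itself. A longer closed walk of
length at most $2j$ splits into two walks of lengths between $1$ and $j$, and
would give two labels which beat each other. Neither is possible in a
tournament. Finally, a closed walk of $G_{k,j}$ projects to one of $D_{k,j}$.
\end{proof}

\begin{claim}\label{dense}
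If $(p,q)$ is an $\vep$-WSNE of $G_{k,j}$ of width at most $k$, then every
strategy in $\supp p\cup\supp q$ earns at least $1-\vep$.
\end{claim}

\begin{proof}
By \ref{girth}(2) each support is dominated from the other side. So each player
has a response which earns $1$.
\end{proof}

We quote two theorems on short cycles.

\begin{fact}\label{CH}
\begin{enumerate}
\item {\rm(Chv\'atal, Szemer\'edi \cite{CS})} A loopless digraph with $M$
vertices and minimum out-degree $d\ge1$ has a cycle of length at most
$2M/(d+1)$.
\item {\rm(Seymour, Spirkl \cite{SS})} Let $j\in\{1,2,3,4,6\}$ or $j\ge224539$. A
bipartite digraph with $M$ vertices on each side, in which every vertex has
out-degree greater than $M/(j+1)$, has a cycle of length at most $2j$.
\end{enumerate}
\end{fact}

\begin{definition}
For $0<\delta<1$ let $J(\delta)=\lfloor1/\delta\rfloor$ if this is one of the
values of $j$ allowed in \ref{CH}(2). Otherwise let
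$J(\delta)=\lfloor2/\delta\rfloor$.
\end{definition}

\begin{claim}\label{weighted}
Suppose that in a game $G$ every strategy in $\supp p\cup\supp q$ earns at least
$\delta\in(0,1)$. Then $G$ has a closed walk of length at most $2J(\delta)$.
\end{claim}

\begin{proof}
Let $j=\lfloor1/\delta\rfloor$. Choose $\delta'<\delta$ so close to $\delta$ that
\[
\delta'>\frac1{j+1}\qquad\text{and}\qquad
\frac2{\delta'}<\Bigl\lfloor\frac2\delta\Bigr\rfloor+1 .
\]
Approximate $p,q$ by rational distributions $p',q'$ with the same supports, so
closely that every strategy used still earns more than $\delta'$. Let $M$ be a
common denominator. Replace each $x$ by $Mp'(x)$ copies and each $y$ by $Mq'(y)$
copies, with the inherited arcs. This gives a bipartite digraph $H$ with $M$
vertices on each side and all out-degrees greater than $\delta'M$. Closed walks
of $H$ project to closed walks of $G$.

If $j$ is allowed in \ref{CH}(2), that statement finishes the proof. Otherwise
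define a digraph on the first side of $H$, with an arc from $u$ to $u'$ when $H$
has a walk of length $2$ from $u$ to $u'$. Its out-degrees exceed $\delta'M$. A
loop in it gives a closed walk of length $2$ in $H$. If it has no loop, then by
\ref{CH}(1) it has a cycle of length less than $2/\delta'$, hence at most
$\lfloor2/\delta\rfloor$. This gives a closed walk of twice that length in $H$.
\end{proof}

\begin{conclusion}\label{lower}
Let $0<\vep<1$ and $\delta=1-\vep$. For all large $n$,
\[
s(n,\vep)>\Bigl(\frac{\log_2n}{12}\Bigr)^{1/(2J(\delta)-1)} .
\]
Consequently
\[
\Omega\bigl((\log n)^{\delta/4}\bigr)\le s(n,\vep)\le
O\bigl((\log n)^{2\delta}\bigr).
\]
\end{conclusion}

\begin{proof}
Let $J=J(\delta)$, and let $k$ be the integer part of the right side of the first
inequality. For large $n$ we have $k\ge2$. By \ref{girth}(1) the game $G_{k,J}$
has size at most $n$. An $\vep$-WSNE of width at most $k$ would, by \ref{dense}
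and \ref{weighted}, give a closed walk of length at most $2J$. This contradicts
\ref{girth}(3). Hence $s(n,\vep)\ge k+1$.

For the second assertion, note that $2J-1<4/\delta$. If $\vep>1/2$, the upper
bound follows from \ref{upper}, since $1/\lfloor1/\delta\rfloor\le2\delta$. If
$\vep\le1/2$, then $2\delta\ge1$, and it follows from the bound
$s(n,\vep)=O(\vep^{-2}\log n)$ of \cite{KS}.
\end{proof}

\section{Further conclusions}

For $\vep\ge2/3$ the constant in \ref{upper} is absolute. So we may let $\vep$
tend to $1$ with $n$, and find the least width which gives any nontrivial
guarantee.

\begin{conclusion}\label{star}
Let $\lambda(n)=\ln\ln n/\ln\ln\ln n$. Then
\[
\bigl(\tfrac12-o(1)\bigr)\lambda(n)\le s^*(n)\le\bigl(1+o(1)\bigr)\lambda(n).
\]
\end{conclusion}

\begin{proof}
Fix $\zeta\in(0,1/2)$ and let $n$ be large.

Put $j=\lceil(1+\zeta)\lambda(n)\rceil$. Then
$(\ln n)^{1/j}\le(\ln\ln n)^{1/(1+\zeta)}=o(j)$. So \ref{upper} gives
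$s^*(n)\le s(n,1-1/j)\le j$.

Put $k=\lfloor(1/2-\zeta)\lambda(n)\rfloor$. Then $k^{2k}\le(\ln n)^{1-2\zeta}$,
so $G_{k,k}$ has size at most $n$. Suppose it has an $\vep$-WSNE of width at most
$k$, with $\vep<1$. By \ref{dense}, every vertex in either support has an
out-neighbour in the other. The supports have at most $2k$ vertices together, so
they contain a cycle of length at most $2k$. This contradicts \ref{girth}(3).
Hence $s^*(n)>k$.
\end{proof}

\begin{definition}
Define $\bar s(n,\vep)$ and $\bar s^*(n)$ in the same way as $s(n,\vep)$ and
$s^*(n)$, but for games with arbitrary payoffs in $[0,1]$.
\end{definition}

\begin{conclusion}
\begin{enumerate}
\item If $3/4<\vep<1$ and $j=\lfloor1/(2-2\vep)\rfloor$, then
$\bar s(n,\vep)=O((\log n)^{1/j})$.
\item If $0<\vep<1$ and $\delta=1-\vep$, then
\[
\Omega\bigl((\log n)^{\delta/4}\bigr)\le\bar s(n,\vep)\le
O\bigl((\log n)^{4\delta}\bigr).
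\]
\item $\bar s^*(n)=s^*(n)$, so \ref{star} holds for $\bar s^*(n)$ too.
\end{enumerate}
\end{conclusion}

\begin{proof}
We use the rounding of \cite{DMP}. Replace each payoff $r$ by $r'=1$ if
$r\ge1/2$, and by $r'=0$ otherwise. Then $r'/2\le r\le(1+r')/2$, and these
inequalities pass to expected payoffs. So an $\vep'$-WSNE of the rounded game is
a $(1+\vep')/2$-WSNE of the original game. This proves (3), and shows that
$\bar s(n,\vep)\le s(n,2\vep-1)$ for $\vep>1/2$. Now (1) follows from
\ref{upper}.

In (2) the lower bound holds because $\bar s\ge s$. The upper bound follows from
(1) if $\vep>3/4$. If $\vep\le3/4$, it follows from the bound
$\bar s(n,\vep)=O(\vep^{-2}\log n)$ of \cite{KS}.
\end{proof}

Lastly we record how large the counterexamples to the digraph conjecture of
\cite{DMP} have to be. For full domination no measure is needed, and the lower
bound is the halving argument of \cite{Er}.

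\begin{conclusion}\label{order}
For $k\ge2$ and $j\ge1$, let $n(k,j)$ be the least order of a digraph with no
closed walk of length at most $2j$ in which every set of at most $k$ vertices is
dominated. Then
\[
k^j<\log_2n(k,j)\le12k^{2j-1}.
\]
\end{conclusion}

\begin{proof}
The upper bound is \ref{girth}. For the lower bound, write $u\Rightarrow v$ when
$v\in N^j(u)$. This relation is irreflexive and antisymmetric. By induction on
$t$, every set of at most $k^t$ vertices lies in some $N^t(u)$. So every set of
at most $k^j$ vertices is dominated in the sense of $\Rightarrow$.

Let $W_0$ be the vertex set. Given a nonempty $W_{i-1}$, antisymmetry provides
$v_i\in W_{i-1}$ such that $W_i=\{u\in W_{i-1}:u\Rightarrow v_i\}$ has fewer than
$|W_{i-1}|/2$ elements. The set $W_i$ consists of all vertices which dominate
$\{v_1,\dots,v_i\}$ in the sense of $\Rightarrow$, so it is nonempty for
$i\le k^j$. Hence $|W_0|>2^{k^j}$.
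\end{proof}

\begin{discussion}
1) The remaining gap between the exponents $1/j$ and $1/(2j-1)$ corresponds to
the gap in \ref{order}. Since \ref{dense} and \ref{weighted} use only domination
and girth, a smaller exponent in the upper bound of \ref{order} would improve
\ref{lower}. Conversely, for the values of $j$ in \ref{CH}(2), a smaller exponent
in \ref{upper} would improve the lower bound of \ref{order}.

2) At $\vep=1/2$ both the fraction $2-1/\vep$ in \ref{reduce} and the margin
$\theta$ in \ref{main} vanish. We do not know whether $s(n,1/2)=o(\log n)$.

3) For arbitrary payoffs, the value of $\vep$ at which logarithmic supports stop
being necessary lies in $[1/2,3/4]$. We have not located it.
\end{discussion}

\begin{thebibliography}{AHLNVW}

\bibitem[Al]{Al} Ingo Alth\"ofer.
On sparse approximations to randomized strategies and convex combinations.
\emph{Linear Algebra and its Applications}, 199:339--355, 1994.

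\bibitem[AHLNVW]{AHLNVW} Yogesh Anbalagan, Hao Huang, Shachar Lovett, Sergey
Norin, Adrian Vetta, and Hehui Wu.
Large supports are required for well-supported Nash equilibria.
In \emph{APPROX/RANDOM}, 2015.

\bibitem[ANSV]{ANSV} Yogesh Anbalagan, Sergey Norin, Rahul Savani, and Adrian
Vetta.
Polylogarithmic supports are required for approximate well-supported Nash
equilibria below $2/3$.
In \emph{Web and Internet Economics (WINE)}, 2013.

\bibitem[CS]{CS} Va\v sek Chv\'atal and Endre Szemer\'edi.
Short cycles in directed graphs.
\emph{Journal of Combinatorial Theory, Series B}, 35:323--327, 1983.

\bibitem[DMP]{DMP} Constantinos Daskalakis, Aranyak Mehta, and Christos
Papadimitriou.
A note on approximate Nash equilibria.
\emph{Theoretical Computer Science}, 410:1581--1588, 2009.

\bibitem[Er]{Er} Paul Erd\H os.
On a problem in graph theory.
\emph{The Mathematical Gazette}, 47:220--223, 1963.

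\bibitem[FNS]{FNS} Tom\'as Feder, Hamid Nazerzadeh, and Amin Saberi.
Approximating Nash equilibria using small-support strategies.
In \emph{ACM Conference on Electronic Commerce}, 2007.

\bibitem[KS]{KS} Spyros Kontogiannis and Paul Spirakis.
Well supported approximate equilibria in bimatrix games.
\emph{Algorithmica}, 57:653--667, 2010.

\bibitem[LMM]{LMM} Richard Lipton, Evangelos Markakis, and Aranyak Mehta.
Playing large games using simple strategies.
In \emph{ACM Conference on Electronic Commerce}, 2003.

\bibitem[Lo]{Lo} Connor M. Lockhart.
Fra\"iss\'e limits of hereditary classes with free amalgamation are pseudofinite.
Preprint, 2026. arXiv:2612.25841.

\bibitem[Ru]{Ru} Imre Z. Ruzsa.
More differences than multiple sums.
Preprint, 2016.

\bibitem[SS]{SS} Paul Seymour and Sophie Spirkl.
Short directed cycles in bipartite digraphs.
\emph{Combinatorica}, 40:575--599, 2020.

\end{thebibliography}

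\end{document}
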